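\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\ve}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UUb}{\overline{U}_\beta}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Sharp blow-up regularity for the Camassa-Holm equation]{A short proof of the sharp regularity of gradient blow-up in the Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Kwon and Yoon proved that a class of smooth solutions of the Camassa-Holm equation breaks at a single point with H\"older regularity exactly $C^{3/5}$, and they found the blow-up rate of each higher H\"older semi-norm. We give a short proof of their theorem, under fewer hypotheses and with an explicit smallness threshold. The proof rests on one exact identity: the derivative of a weighted reciprocal slope with respect to the Lagrangian label is the initial momentum times a factor that stays bounded away from zero and infinity up to the blow-up time. Integrating it once gives matching upper and lower bounds for the gradient. No self-similar variables, modulation, bootstrap argument or continuation past the singularity are needed.

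\noindent{\it Keywords}: Camassa-Holm; Wave breaking; H\"older regularity; Characteristics; Momentum
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Camassa-Holm (CH) equation for shallow water waves \cite{CH},
\begin{equation}\label{CH}
u_t+2\gamma u_x-u_{xxt}+3uu_x=2u_xu_{xx}+uu_{xxx},\qquad x\in\RR,
\end{equation}
with dispersion parameter $\gamma\ge0$. Smooth solutions conserve $\|u\|_{H^1}^2=\int_\RR(u^2+u_x^2)\,dx$ and so stay bounded, but their slope may become infinite in finite time. Criteria for such wave breaking are given in \cite{BC,C,CE,LO,M}, among many other works.

Kim, Kwon and Yoon \cite{KKY} described the first singularity for steep data close to a self-similar profile of the Hunter-Saxton equation. They showed that the solution stays bounded in $C^{3/5}$, and that every higher H\"older semi-norm blows up at one point and at an explicit rate. Their proof establishes the stability of the profile in modulated self-similar variables. It closes six bootstrap assumptions by means of nonlocal maximum principles and several delicate inequalities for the profile. Kim, Kwon and Shim \cite{KKS} have extended the self-similar method to a large class of nonlocal transport equations.

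The exponent $3/5$ also has a known Lagrangian explanation: at a nondegenerate breaking point, the increments of the velocity and of the position vanish to third and fifth order in the label. Li and Zhang \cite{LZ} obtained the exponent in this way for generic conservative solutions; see also \cite{ACHS}. The work closest to ours is that of Kim and Kwon \cite{KK}. They continue the flow and the reciprocal slope through the breaking time and obtain, among other results, the exponent $3/5$ at that time. They assume that the first breaking label is unique and nondegenerate, and for the data of \cite{KKY} they deduce this assumption from the self-similar estimates of \cite{KKY}. Also close is the result of Liu, Luo and Yin \cite[Theorem~1.4]{LLY} that, for $\gamma\neq0$, the initial momentum vanishes at every first breaking label.

We show that uniqueness, nondegeneracy and the estimates before the breaking time all follow from one integration of the conservation law for the momentum. This gives a complete proof of \cite[Theorem~1.1]{KKY} in which the only quoted result is the standard local theory, Lemma~\ref{local}.

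\subsection{Self-similar blow-up profiles}
The hypotheses of \cite{KKY} refer, for $\beta>0$, to a smooth function $\UUb:\RR\to\RR$ such that
\begin{equation}\label{Ueq}
\Big(1+\frac12\UUb'\Big)\UUb'+\Big(\UUb+\frac52y\Big)\UUb''=0
\end{equation}
and
\begin{equation}\label{U0}
\UUb(0)=0,\quad \UUb'(0)=-2,\quad \UUb''(0)=0,\quad \UUb'''(0)=256\beta.
\end{equation}
The profile plays no dynamical role here. We need only the inequality
\begin{equation}\label{Ulow}
2+\UUb'(y)\ge\min\{1,4\beta y^2\},\qquad y\in\RR,
\end{equation}
which is derived from \eqref{Ueq}--\eqref{U0} in the Appendix.

\subsection{Assumptions on the initial data}
We keep the normalization of \cite{KKY}, so the datum $u_0$ is prescribed at time $t=-\ve$, where $\ve>0$. Fix a constant $C_0>0$. We suppose that
\begin{equation}\label{A1}
u_0\in H^5(\RR),\qquad u_0'(0)=-2\ve^{-1},\qquad \|u_0'\|_{L^\infty}\le2\ve^{-1},
\end{equation}
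that
\begin{equation}\label{A2}
k_3:=u_0'''(0)>0,\qquad \|u_0^{(4)}\|_{L^\infty}\le C_0k_3^{3/2}\ve^{1/2},
\end{equation}
and that, with $\beta:=\ve^6k_3/256$ and $y:=x/\ve^{5/2}$,
\begin{equation}\label{A3}
\big|\ve u_0'(x)-\UUb'(y)\big|\le\frac{\beta y^2}{3000(1+\beta y^2)},\qquad x\in\RR.
\end{equation}

Each of these conditions is a hypothesis of \cite[Theorem~1.1]{KKY}, where $C_0$ is the constant implicit in the bound for the fourth derivative. That theorem also restricts $k_3$ to a range of powers of $\ve$, bounds $u_0''$ and $u_0'''$, and imposes two decay conditions of order $|x|^{-2/5}$ on $u_0'$. We do not need these further hypotheses.

For $\alpha\in(0,1]$ and $\Omega\subset\RR$ we write
\[
[f]_{C^\alpha(\Omega)}:=\sup_{x,x'\in\Omega,\ x\ne x'}\frac{|f(x)-f(x')|}{|x-x'|^\alpha}.
\]
The notation $A\lesssim B$ stands for $A\le CB$, and $A\sim B$ for $A\lesssim B\lesssim A$. The constant $C>0$ may depend on $u_0,\gamma,\ve,\alpha$ and $\Omega$, but never on time, position or label.

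\begin{theorem}\label{main}
Let $u_0$ satisfy \eqref{A1}--\eqref{A3} with
\begin{equation}\label{eps0}
0<\ve<\ve_0:=\frac{1}{160(1+C_0)(\gamma+\|u_0\|_{H^1})}.
\end{equation}
Then \eqref{CH} has a unique maximal solution $u\in C([-\ve,T_*);H^5(\RR))$ with $u(\cdot,-\ve)=u_0$. This solution belongs to $C^4(\RR\times[-\ve,T_*))$, the time $T_*$ is finite, and $\|u_x(\cdot,t)\|_{L^\infty}\to\infty$ as $t\nearrow T_*$. Moreover, there is a point $x_*\in\RR$ such that the following hold for every $\alpha\in(3/5,1]$ and every bounded open set $\Omega\subset\RR$.
\begin{enumerate}[(i)]
\item $\sup_{t<T_*}[u(\cdot,t)]_{C^{3/5}(\RR)}<\infty$.
\item If $x_*\in\Omega$, then $[u(\cdot,t)]_{C^\alpha(\Omega)}\to\infty$ as $t\nearrow T_*$, and for $t$ close to $T_*$,
\[
[u(\cdot,t)]_{C^\alpha(\Omega)}\sim(T_*-t)^{-\frac{5\alpha-3}{2}}.
\]
\item If $x_*\notin\overline\Omega$, then $[u(\cdot,t)]_{C^\alpha(\Omega)}$ has a finite limit as $t\nearrow T_*$.
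\item As $t\nearrow T_*$, $u(\cdot,t)$ converges locally uniformly to a function $u(\cdot,T_*)\in C^{3/5}(\RR)$, and
\[
|u(x,T_*)-u(x_*,T_*)|\sim|x-x_*|^{3/5}\quad\text{for $x$ near $x_*$.}
\]
\end{enumerate}
\end{theorem}

Let us describe the idea. Let $q(a,t)$ be the flow of $u$, let $\rho=\sqrt{q_a}$, and let $m_0=u_0-u_0''+\gamma$ be the initial momentum. Along the flow $u_x=2\rho_t/\rho$, and $\rho$ solves a linear equation $\rho_{tt}=F\rho$ in which $F$ is bounded by the energy. Hence $\rho$ is almost affine in time, and it can approach zero only on a short interval of labels. The difficulty is to find how $\rho$ depends on the label there. For this we use the function
\[
z=-\frac{e^{q}}{(u_x+u+\gamma)(q,t)},
\]
which on that interval satisfies
\begin{equation}\label{idea}
z\sim\rho,\qquad z_a(a,t)=-c(a,t)\,m_0(a),\qquad c\sim1.
\end{equation}
Thus the minimum of $z(\cdot,t)$ stays at a fixed label $a_*$, a zero of $m_0$, and there is nothing to modulate. This zero is simple, which gives $\rho\sim T_*-t+(a-a_*)^2$. In the original variables this reads
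\[
-u_x(x,t)\sim\frac{1}{T_*-t+|x-q(a_*,t)|^{2/5}}
\]
near the characteristic issued from $a_*$, and the H\"older estimates follow by integration.

The ingredients of \eqref{idea} are known. The square root of the Jacobian was used by Lenells \cite{Len} for the Hunter-Saxton equation and by Lee \cite{Lee} for the CH equation, and its linear equation is exploited in \cite{LLY}. The transport of momentum and its relation to $e^{-x}(u+u_x)$ underlie the work of McKean \cite{M} and Constantin \cite{C}; see \cite[Section~2]{LLY} for $\gamma\ne0$. For the Euler equations, Neal, Shkoller and Vicol \cite{NSV} showed that characteristics can replace modulated self-similar analysis. What we add is \eqref{idea} and its use to obtain two-sided bounds that are uniform up to $T_*$.

\emph{Outline of the paper:} Section~\ref{sec2} contains the estimates along characteristics and ends with the proof of Theorem~\ref{main}. Its central step is Proposition~\ref{key}. The Appendix proves \eqref{Ulow}.

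\section{Estimates along characteristics}\label{sec2}

Throughout this section we assume \eqref{A1}--\eqref{eps0}, and we set
\[
E:=\|u_0\|_{H^1},\qquad L:=E+\gamma,\qquad \delta:=8L^2\ve^2.
\]
By \eqref{eps0}, $L\ve<1/160$ and $\delta<1/3200$.

\subsection{Preliminaries}
With $K(x):=\frac12e^{-|x|}$, the kernel of $(1-\partial_x^2)^{-1}$, equation \eqref{CH} takes the form
\begin{equation}\label{CHp}
u_t+uu_x=-p_x,\qquad p=K*\Big(u^2+\frac12u_x^2+2\gamma u\Big).
\end{equation}
We quote the local theory from \cite[Theorem~2.1]{BC}; see also \cite{LO}.

\begin{lemma}\label{local}
For every $u_0\in H^5(\RR)$, equation \eqref{CHp} has a unique maximal solution
\[
u\in C([-\ve,T_*);H^5(\RR))\cap C^1([-\ve,T_*);H^4(\RR))
\]
with $u(\cdot,-\ve)=u_0$. Its $H^1$ norm is constant. If $T_*<\infty$, then $u_x$ is unbounded on $\RR\times[-\ve,T_*)$.
\end{lemma}

Since $H^j(\RR)$ is an algebra for $j\ge1$, \eqref{CHp} gives inductively $u\in C^k([-\ve,T_*);H^{5-k}(\RR))$ for $k\le4$. Hence $u\in C^4(\RR\times[-\ve,T_*))$, which justifies all differentiations below.

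Differentiating \eqref{CHp} in $x$ and using $p-p_{xx}=u^2+\frac12u_x^2+2\gamma u$, we get
\begin{equation}\label{slope}
u_{xt}+uu_{xx}+\frac12u_x^2=2F,\qquad F:=\frac12(u^2+2\gamma u-p).
\end{equation}
By conservation of the $H^1$ norm, both $u^2$ and $K*(u^2+\frac12u_x^2)$ take values in $[0,E^2]$. Also $\int K=1$ and $|K'|=K$ almost everywhere. Therefore $|2F|\le E^2+4\gamma E$ and $|p_x|\le E^2+2\gamma E$, so that
\begin{equation}\label{bounds}
|u|+\gamma\le L,\qquad |F|\le L^2,\qquad |p_x|\le L^2.
\end{equation}
No other information on the pressure will be used.

\subsection{Lagrangian variables}
Define the flow by $q_t(a,t)=u(q(a,t),t)$ and $q(a,-\ve)=a$. For $t<T_*$ the map $q(\cdot,t)$ is an increasing diffeomorphism of $\RR$, and $q_{at}=u_x(q,t)q_a$. Thus $\rho:=\sqrt{q_a}>0$ satisfies
\begin{equation}\label{ux}
u_x(q,t)=\frac{2\rho_t}{\rho}.
\end{equation}
Differentiating $2\rho_t=u_x(q,t)\rho$ in time and using \eqref{slope}, we obtain
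\begin{equation}\label{rho}
\rho_{tt}=F(q,t)\rho,\qquad \rho(a,-\ve)=1,\qquad \rho_t(a,-\ve)=\frac12u_0'(a).
\end{equation}
In terms of the momentum $m:=u-u_{xx}+\gamma$, equation \eqref{CH} reads $m_t+um_x+2u_xm=0$. By \eqref{ux}, $m(q,t)\rho^4$ is therefore independent of time:
\begin{equation}\label{mom}
m(q(a,t),t)\,\rho(a,t)^4=m_0(a):=u_0(a)-u_0''(a)+\gamma.
\end{equation}

\subsection{Localization of the blow-up}
Consider the labels at which the initial slope is almost minimal,
\[
I:=\{a\in\RR:\ \ve u_0'(a)\le-2+6\delta\}.
\]
This closed set is a neighborhood of $0$. The next lemma is the only place where \eqref{A2} and \eqref{A3} are used.

\begin{lemma}\label{data}
The set $I$ is a compact interval, and $m_0'<0$ on $I$.
\end{lemma}

\begin{proof}
For $y=a/\ve^{5/2}$ we have $\beta y^2=\ve k_3a^2/256$. Hence \eqref{Ulow} and \eqref{A3} give
\[
\ve u_0'(a)+2\ge\frac12\min\Big\{1,\frac{\ve k_3a^2}{256}\Big\},\qquad a\in\RR.
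\]
For $a\in I$ the minimum is thus at most $12\delta=96L^2\ve^2<1$. It follows that $I$ lies in the compact interval $J:=\{a:\sqrt{\ve k_3}\,|a|\le160L\ve\}$. On $J$, \eqref{A2} and \eqref{eps0} yield
\[
u_0'''(a)\ge k_3\big(1-C_0\sqrt{\ve k_3}\,|a|\big)\ge k_3(1-160C_0L\ve)>0.
\]
So $u_0'$ is convex on $J$, and its sublevel set $I$ is a compact interval. On $I$ we have $u_0'<0<u_0'''$, whence $m_0'=u_0'-u_0'''<0$.
\end{proof}

We next show that the solution breaks, and that it can do so only on characteristics issued from $I$.

\begin{lemma}\label{rough}
We have $T_*\le\delta\ve$, and for all $t\in[-\ve,T_*)$,
\begin{subequations}
\begin{align}
&\rho\le4,\quad |\ve\rho_t|\le2 &&\text{for }a\in\RR,\label{r1}\\
&\ve\rho_t\le-1/2 &&\text{for }a\in I,\label{r2}\\
&\rho\ge\delta &&\text{for }a\notin\operatorname{int}I.\label{r3}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Write $s:=t+\ve$. Fix $a\in\RR$ and $-\ve\le t_1<\min\{T_*,\ve\}$, and let $M$ be the maximum of $\rho(a,\cdot)$ on $[-\ve,t_1]$. On this interval $s\le2\ve$, and $|\rho_{tt}|\le L^2M$ by \eqref{bounds} and \eqref{rho}. Taylor's formula gives
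\begin{equation}\label{taylor}
\Big|\rho-1-\frac s2u_0'(a)\Big|\le\frac{\delta M}{4},\qquad
\Big|\ve\rho_t-\frac\ve2u_0'(a)\Big|\le\frac{\delta M}{4}.
\end{equation}
By \eqref{A1}, the first inequality implies $M\le3+\delta M/4$, so $M\le4$. Both errors in \eqref{taylor} are therefore at most $\delta$ for all $t<\min\{T_*,\ve\}$.

At $a=0$ we find $0<\rho\le1-s/\ve+\delta$, that is, $t<\delta\ve$, for all such $t$. Since $\delta<1$, this forces $T_*\le\delta\ve$, and our estimates hold on all of $[-\ve,T_*)$. This proves \eqref{r1}. For $a\in I$ we get $\ve\rho_t\le-1+4\delta$, which gives \eqref{r2}. For $a\notin\operatorname{int}I$ we have $\ve u_0'(a)/2\ge-(1-3\delta)$. As $s\le(1+\delta)\ve$, we conclude that
\[
\rho\ge1-(1+\delta)(1-3\delta)-\delta\ge\delta.\qedhere
\]
\end{proof}

\subsection{Degeneration of the flow}
We come to the main estimate.

\begin{proposition}\label{key}
The function $m_0$ has a zero $a_*\in\operatorname{int}I$, and
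\begin{equation}\label{keyest}
\rho(a,t)\sim T_*-t+(a-a_*)^2\qquad\text{on }I\times[-\ve,T_*).
\end{equation}
\end{proposition}

\begin{proof}
Since $T_*<\infty$, Lemma~\ref{local} shows that $u_x$ is unbounded. By \eqref{ux}, \eqref{r1} and \eqref{r3}, this means that
\begin{equation}\label{inf}
\inf_{I\times[-\ve,T_*)}\rho=0.
\end{equation}

Set $w(x,t):=-e^{-x}(u_x+u+\gamma)$, so that $w_x=e^{-x}m$. By \eqref{ux},
\[
\rho\,w(q,t)=e^{-q}\big(-2\rho_t-\rho\,(u(q,t)+\gamma)\big).
\]
Let $a\in I$. By Lemma~\ref{rough} and \eqref{bounds}, the term $-2\rho_t$ lies in $[1/\ve,4/\ve]$, while $|\rho\,(u+\gamma)|\le4L\le1/(2\ve)$. Moreover $q$ is bounded, because $|q-a|\le2L\ve$. Hence $\rho\,w(q,t)\sim1$, and
\[
z(a,t):=\frac{1}{w(q(a,t),t)}\sim\rho(a,t)\qquad\text{on }I\times[-\ve,T_*).
\]
The chain rule and \eqref{mom} now give
\begin{equation}\label{za}
z_a=-\frac{e^{-q}\,m(q,t)\,\rho^2}{w(q,t)^2}=-c(a,t)\,m_0(a),\qquad c:=\frac{e^{-q}}{(\rho\,w(q,t))^2}\sim1.
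\end{equation}

If $m_0$ had no zero in $\operatorname{int}I$, then $z(\cdot,t)$ would be monotone on $I$. Its minimum would be attained at an endpoint, where $z\gtrsim1$ by \eqref{r3}, and this contradicts \eqref{inf}. So $m_0(a_*)=0$ for some $a_*\in\operatorname{int}I$. By Lemma~\ref{data} and compactness, $-m_0(a)/(a-a_*)\sim1$ on $I\setminus\{a_*\}$. Integrating \eqref{za} from $a_*$ to $a$, we obtain $z(a,t)-z(a_*,t)\sim(a-a_*)^2$, and therefore
\[
\rho(a,t)\sim\rho(a_*,t)+(a-a_*)^2.
\]
By \eqref{inf}, the positive function $\rho(a_*,\cdot)$ has infimum zero. Its derivative lies in $[-2/\ve,-1/(2\ve)]$ by \eqref{r1} and \eqref{r2}. Hence it tends to zero as $t\nearrow T_*$, and $\rho(a_*,t)\sim T_*-t$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Existence, uniqueness, $C^4$ regularity and $T_*<\infty$ have been established above. Put
\[
\xi(t):=q(a_*,t),\qquad \tau:=T_*-t\in(0,2\ve),\qquad D(x,t):=\tau+|x-\xi(t)|^{2/5}.
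\]
Since $|\dot\xi|\le L$, the limit $x_*:=\lim_{t\nearrow T_*}\xi(t)$ exists.

\medskip
Step 1: \emph{Pointwise bounds.}
Let $x=q(a,t)$ with $a\in I$, and let $b:=|a-a_*|$. From $q_a=\rho^2$ and \eqref{keyest} we have $|x-\xi|\sim\int_0^b(\tau+\zeta^2)^2\,d\zeta$, so that
\begin{equation}\label{dist}
b^5\lesssim|x-\xi|\lesssim(\tau+b^2)^{5/2}.
\end{equation}
Consequently $D(x,t)\sim\tau+b^2\sim\rho(a,t)$. The first inequality in \eqref{dist}, applied at the endpoints of $I$, shows that $q(I,t)$ contains $[\xi-r,\xi+r]$ for some $r>0$ independent of $t$. Hence \eqref{ux}, \eqref{r1} and \eqref{r2} give
\begin{equation}\label{two}
-u_x(x,t)\sim D(x,t)^{-1}\qquad\text{for }|x-\xi(t)|\le r.
\end{equation}
In view of \eqref{r3}, the bound $\rho^{-1}\lesssim1+D(q,t)^{-1}$ holds for every label $a\in\RR$. Since $\rho_t$, $u$ and $m_0$ are bounded, \eqref{ux} and \eqref{mom} yield
\begin{equation}\label{upper}
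|u_x|\lesssim1+D^{-1},\qquad |u_{xx}|\lesssim1+D^{-4}\qquad\text{on }\RR\times[-\ve,T_*).
\end{equation}

\medskip
Step 2: \emph{Proof of (i) and (ii).}
Let $\alpha\in[3/5,1]$ and $\sigma:=(5\alpha-3)/2\in[0,1]$. Then
\[
D\ge\tau^\sigma\big(|x-\xi|^{2/5}\big)^{1-\sigma}=\tau^\sigma|x-\xi|^{1-\alpha}.
\]
The integral of $|x-\xi|^{\alpha-1}$ over any interval of length $h$ is at most $2h^\alpha/\alpha$. So for $0<h\le1$, \eqref{upper} gives
\[
|u(x+h,t)-u(x,t)|\lesssim h+\tau^{-\sigma}h^\alpha\lesssim\tau^{-\sigma}h^\alpha.
\]
For $h>1$ the final bound holds because $u$ is bounded. Thus $[u(\cdot,t)]_{C^\alpha(\RR)}\lesssim\tau^{-\sigma}$. The case $\alpha=3/5$ is (i), and the remaining cases give the upper bound in (ii).

Now let $x_*\in\Omega$ and take $h=\tau^{5/2}$. For $t$ close to $T_*$ we have $h\le r$ and $[\xi,\xi+h]\subset\Omega$. On this interval $D\le2\tau$, so \eqref{two} gives
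\[
[u(\cdot,t)]_{C^\alpha(\Omega)}\ge\frac{u(\xi,t)-u(\xi+h,t)}{h^\alpha}\gtrsim\frac{h^{1-\alpha}}{\tau}=\tau^{-\sigma}.
\]
This proves (ii). For $\alpha=1$ we obtain $\|u_x(\cdot,t)\|_{L^\infty}\sim\tau^{-1}\to\infty$.

\medskip
Step 3: \emph{Proof of (iii).}
Choose $\eta\in(0,1)$ such that $\Omega\subset G:=\{x:|x-x_*|\ge2\eta\}$, and then $t_1<T_*$ such that $|\xi-x_*|\le\eta$ on $[t_1,T_*)$. On $G\times[t_1,T_*)$ we have $D\ge\eta^{2/5}$, so $u_x$ and $u_{xx}$ are bounded there by \eqref{upper}. By \eqref{CHp}--\eqref{bounds}, so are $u_t$ and $u_{xt}$. Hence, for $t,t'\in[t_1,T_*)$, the function $f:=u(\cdot,t)-u(\cdot,t')$ satisfies
\begin{equation}\label{cauchy}
|f|+|f'|\lesssim|t-t'|\qquad\text{on }G.
\end{equation}
Two points of $G$ at distance at most $\eta$ lie on the same half-line of $G$. Using the bound on $f'$ for such pairs and the bound on $f$ for all others, we get $[f]_{C^\alpha(\Omega)}\lesssim|t-t'|$. Therefore $t\mapsto[u(\cdot,t)]_{C^\alpha(\Omega)}$ is Lipschitz on $[t_1,T_*)$, and it has a finite limit at $T_*$.

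\medskip
Step 4: \emph{Proof of (iv).}
Since $\eta$ in \eqref{cauchy} can be taken arbitrarily small, $u(x,t)$ converges as $t\nearrow T_*$ for each $x\ne x_*$. By (i) the functions $u(\cdot,t)$ are equicontinuous, so they converge locally uniformly on $\RR$, and the limit belongs to $C^{3/5}(\RR)$. For $|h|\le r$, \eqref{two} gives
\[
|u(\xi+h,t)-u(\xi,t)|\sim\int_0^{|h|}\frac{d\zeta}{\tau+\zeta^{2/5}}.
\]
Letting $t\nearrow T_*$, we obtain $|u(x_*+h,T_*)-u(x_*,T_*)|\sim|h|^{3/5}$. \qed

\begin{remark}
Apart from Lemma~\ref{data}, the proof used only \eqref{A1} and $L\ve<1/160$. Under these two conditions, the conclusions of Theorem~\ref{main} therefore hold whenever $I$ is an interval on which $u_0'''>u_0'$, for instance one on which $u_0'$ is convex. No closeness to a profile is required. The breaking characteristic can be read from the datum: it starts at the only solution of $u_0''=u_0+\gamma$ in $I$.
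\end{remark}

\section{Appendix}

\subsection{An inequality for the profile}
We prove \eqref{Ulow}. The first integral \eqref{first} below appears in \cite[Section~2]{KKY}; we derive it directly.

\begin{lemma}
Let $\beta>0$, and let $U$ be a smooth solution of \eqref{Ueq}--\eqref{U0} on $\RR$. Then $2+U'(y)\ge\min\{1,4\beta y^2\}$ for all $y\in\RR$.
\end{lemma}

\begin{proof}
The function $-U(-y)$ satisfies the same hypotheses, so it suffices to treat $y>0$. Set $W:=U+\frac52y$. Then $W(0)=0$ and $W'(0)=\frac12$, so there is a maximal interval $(0,y_1)$ on which $W>0$. Equation \eqref{Ueq} reads $WU''=-\frac12U'(2+U')$. Hence $g_1:=2+U'$ and $g_2:=16\beta W^2(-U')^5$ satisfy
\[
Wg_1'=-\frac12U'g_1,\qquad Wg_2'=\Big(2W'-\frac52(2+U')\Big)g_2=-\frac12U'g_2.
\]
They solve the same linear first order equation on $(0,y_1)$, so they are proportional there. By \eqref{U0}, both equal $128\beta y^2(1+o(1))$ as $y\to0$. Thus
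\begin{equation}\label{first}
2+U'=16\beta W^2(-U')^5\qquad\text{on }(0,y_1).
\end{equation}
In particular $2+U'$ and $-U'$ have the same sign. Their sum is $2$, so both are positive. This gives $W'>\frac12$, hence $W>y/2$ and $y_1=\infty$. Finally, either $U'(y)\ge-1$, and then $2+U'(y)\ge1$, or $-U'(y)>1$, and then \eqref{first} gives $2+U'(y)\ge4\beta y^2$.
\end{proof}

\begin{remark}
Although the proof does not need it, a solution of \eqref{Ueq}--\eqref{U0} can be written explicitly. With $\mu:=64\beta$, set
\[
y=b+\frac23\mu b^3+\frac15\mu^2b^5,\qquad U=-2b-\frac23\mu b^3,\qquad b\in\RR.
\]
Then $U'=-2(1+\mu b^2)^{-1}$, $U''=4\mu b(1+\mu b^2)^{-4}$ and $U+\frac52y=\frac12b(1+\mu b^2)^2$, from which \eqref{Ueq} and \eqref{U0} follow.
\end{remark}

\end{document}
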